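\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Op}{O_{\mathrm{p}}}
\newcommand{\op}{o_{\mathrm{p}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}

\title{Asymptotic enumeration of biplanar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the number of labelled graphs with $n$ vertices and thickness at most two is asymptotic to $c\,n^{-7}\beta^n(n!)^2$, with an explicit growth constant $\beta\approx 740.762$. The proof combines local large deviation estimates for block sizes with a rigidity theorem that describes all ways of splitting a typical such graph into two planar graphs.
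\end{abstract}

\maketitle

\section{Introduction}

A graph is \emph{biplanar} if its edges can be divided between two planar graphs. These graphs are the subject of Ringel's Earth--Moon problem~\cite{Ringel} from 1959, and they are the graphs of thickness at most two in the sense of Tutte~\cite{Tutte63}. See~\cite{Beineke} for a survey.

How many graphs have a given thickness? For thickness one the answer is known. Building on the count of $2$-connected planar graphs by Bender, Gao and Wormald~\cite{BGW}, Gim\'enez and Noy~\cite{GN} proved that the number of labelled planar graphs is asymptotic to $g\,n^{-7/2}\gamma^n n!$ with $\gamma\approx27.2269$. A proof through heavy-tailed random walks was later given by Stufler~\cite{Stufler}. For thickness two, squaring this formula gives the upper bound $O(n^{-7}\gamma^{2n}(n!)^2)$. Upper bounds for the related notion of geometric thickness appear in work of Bar\'at, Matou\v{s}ek and Wood~\cite{BMW}. To our knowledge, even the existence of a growth constant for biplanar graphs has remained open.

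The methods used for planar graphs rest on a recursive description of the class, and no such description is known here. Every graph has a biplanar subdivision, and recognising biplanar graphs is NP-complete~\cite{Mansfield}. One may instead count pairs of planar graphs and divide by the number of decompositions of their union. However, this number is exponentially large. For example, if a vertex is a leaf in both planar graphs, then its two edges may trade places. The count is therefore dominated by pairs that are exponentially rare among all pairs.

There is a second difficulty. In order to divide by the number of decompositions we have to find all of them, and a priori they need not resemble the one we started from. Moreover, even a single short cycle that uses edges of both planar graphs may change their number by a constant factor.

Our main result resolves these issues. Let $w_s$ be the number of $2$-connected planar graphs with $s$ labelled vertices, with $w_2=1$. Let $R$ be the radius of convergence of
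\[
\varphi(z)=\sum_{s\ge1}w_{s+1}\frac{z^s}{s!},
\]
and let $y$ be the unique solution in $(0,R)$ of
\begin{equation}\label{eq:y}
y=(R^2-y^2/2)\,\varphi'(y).
\end{equation}

\begin{theorem}\label{te:main}
There is a constant $c>0$ such that the number $b_n$ of biplanar graphs with vertex set $\{1,\dots,n\}$ satisfies
\[
b_n\sim c\,n^{-7}\beta^n(n!)^2,
\qquad\text{where}\qquad
\beta=\frac{\gamma^2e^{-\varphi(y)}}{1-y^2/(2R^2)}.
\]
\end{theorem}

Numerically $\beta\approx740.762$, whereas $\gamma^2\approx741.303$. The same formula counts graphs of thickness exactly two. The constant $c$ arises from an expectation over a Poisson collection of local defects, and we do not evaluate it. We also obtain the typical number of decompositions.

\begin{corollary}\label{co:dec}
The edges of a uniform random biplanar graph with $n$ labelled vertices can be divided between two planar graphs in $2^{(\theta+\op(1))n}$ ways, where $\theta=\varphi(y)-y^2/(2R^2-y^2)\approx0.00073$.
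\end{corollary}

The proof has three parts. First, we identify a family of operations, called flips, that exchange small blocks between the two planar graphs. We count pairs up to flips using the big-jump asymptotics of Denisov, Dieker and Shneer~\cite{DDS}, which were applied to planar graphs in~\cite{Stufler}. Each planar graph keeps a single giant block, and only the small blocks shift the growth constant. This step also uses the colouring of components from Bollob\'as, Grimmett and Janson~\cite{BGJ}, and a smoothing argument in the manner of Davis and McDonald~\cite{DM}.

Second, we show that the giant blocks are rigid. By a dimension count, a new decomposition that destroys cycles of the two planar graphs has to make up for them with cycles that use edges of both. A random gluing offers only a bounded supply of these.

Third, we show that the remaining ambiguity is a function of the neighbourhoods of finitely many defects, and that these neighbourhoods converge in distribution. We never need to list the decompositions that a defect permits.

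\subsection*{Organisation}
Section~\ref{sec:blocks} treats embeddings of $2$-connected planar graphs. Section~\ref{sec:flips} introduces flips, and Section~\ref{sec:count} counts up to flips. Section~\ref{sec:local} describes the local structure of the resulting random model. Rigidity is proved in Section~\ref{sec:rigid}, and the main results are deduced in Section~\ref{sec:main}. Section~\ref{sec:num} evaluates $\beta$ and $\theta$.

\subsection*{Notation}
We write $[n]=\{1,\dots,n\}$ and $(n)_j=n(n-1)\cdots(n-j+1)$. Throughout, $n$ is large. An event holds \emph{whp} if its probability tends to one. The symbols $\Op$ and $\op$ refer to boundedness and convergence in probability. Constants $C,c>0$ in proofs may change from line to line. The number of components of a graph $H$ is $\mathrm{k}(H)$, and its \emph{cycle rank} is $|E(H)|-|V(H)|+\mathrm{k}(H)$. A \emph{decomposition} of a simple graph $G$ is an ordered partition of its edges into two planar spanning subgraphs. Their number is denoted by $Z(G)$.

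\section{Planar blocks}\label{sec:blocks}

\subsection{Enumeration and local limits}

A \emph{block} is a $2$-connected simple planar graph or a single edge. We fix an embedding in the sphere for every labelled block, and we let $\mathsf B_s$ be a uniform block on $[s]$. By~\cite{BGW,GN}, there is a constant $b>0$ with
\begin{equation}\label{eq:w}
w_s\sim b\,s^{-7/2}R^{-s}s!,\qquad \gamma=e^{\varphi(R)}/R,\qquad \sigma:=R\varphi'(R)\approx0.0402.
\end{equation}
The inequality $\sigma<0.041$ is the only numerical input to the proof of Theorem~\ref{te:main}.

The \emph{empirical law} of a finite graph is the law of that graph rooted at a uniform vertex, in the local topology. Consider the largest block of a uniform connected planar graph with $m$ vertices. It is uniform given its size. For each $C$, this size takes every value within $Cm^{2/3}$ of $(1-\sigma)m$ with probability $\Theta(m^{-2/3})$, by Gim\'enez, Noy and Ru\'e~\cite{GNR}. Stufler proved that the empirical law of this block converges in probability to a deterministic limit, as a step in the proof of~\cite[Thm.~1.1]{Stufler}. Let $\varepsilon_s$ be the expected Prokhorov distance between that limit and the empirical law of $\mathsf B_s$. It follows that for each $C$
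\begin{equation}\label{eq:eps}
\sum_{|s-m|\le Cm^{2/3}}\varepsilon_s=o(m^{2/3}).
\end{equation}

We will often use that the number of homomorphisms from a tree with $k$ edges to a graph is at most
\begin{equation}\label{eq:hom}
(k+1)\sum_v\deg(v)^k.
\end{equation}
To see this, first choose a node of the tree whose image has maximal degree.

\subsection{Cofacial vertices}

Two vertices of a block $B$ are \emph{cofacial} if they lie on a common face in \emph{some} embedding of $B$. Let $d_B(v)$ be the number of vertices that are cofacial with $v$, including $v$.

\begin{lemma}\label{le:moments}
For each $p\ge1$ we have $\EE\sum_v d_{\mathsf B_s}(v)^p=O(s)$.
\end{lemma}

\begin{proof}
We first prove this for degrees. Take a block on $[s]$ with $p\ge3$ marked edges at a vertex $v$. Replace $v$ by a wheel with hub $v$ and $2p$ new rim vertices. Attach the marked edges to alternate rim vertices, and attach the edges between two consecutive marked edges to the rim vertex in between. The result is a block with $s+2p$ vertices, and the labels of the new vertices may be chosen in $(s+2p)!/s!$ ways. Given the result and its hub, there are $O(1)$ possibilities for the original marked block. So the number of marked blocks is $O(s\,w_{s+2p}\,s!/(s+2p)!)=O(sw_s)$. Hence $\EE\sum_v\deg(v)^p=O(s)$ for all $p$.

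Now let $v_1,\dots,v_p$ be cofacial with $v$ in $B$. For each $k$ choose edges $e_k\ni v$ and $f_k\ni v_k$ that share a face in some embedding. Consider Tutte's tree decomposition~\cite{Tutte66} of $B$ into skeletons, which are cycles, bonds and $3$-connected graphs. The embeddings of $B$ are obtained by embedding each skeleton and gluing along virtual edges. In each skeleton on the tree path from $e_k$ to $f_k$, the two skeleton edges by which the path enters and leaves share a face in a suitable embedding.

Call a skeleton \emph{important} if it contains one of the $2p$ chosen edges, or is a branch node of the subtree that they span. The other skeletons on the $p$ paths form disjoint chains. Embed each of these so that its entry and exit edges share a face, and choose reflections so that these faces merge along the chain. In an important skeleton, the ends of the entry and exit edges of each path share a face in every embedding. Let $S$ be the set of these ends. We have found an embedding of $B$ and a set $S\supset\{v,v_1,\dots,v_p\}$ of bounded size that is connected under the relation of sharing a face.

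In each face, join consecutive vertices of $S$ unless they are already adjacent. This gives a block $B'$ in which $S$ is connected, and $B$ is recovered by deleting some edges inside $S$. So the number of tuples $(B,v,v_1,\dots,v_p)$ is at most a constant times the number of blocks with a marked connected set of bounded size. This is $O(sw_s)$ by~\eqref{eq:hom} and the first paragraph.
\end{proof}

Deleting edges may create new cofacial pairs. The next lemma controls them.

\begin{lemma}\label{le:delete}
Let $P$ be a $2$-connected subgraph of an embedded block $B$. Let $U\subset V(B)$ be such that $P$ contains the boundary of every face of $B$ at a vertex of $V(P)\setminus U$. If $v$ and $v'$ are cofacial in $P$, then there is a sequence $v=v_0,\dots,v_k=v'$ with $v_1,\dots,v_{k-1}\in U$ in which consecutive vertices are cofacial in $B$.
\end{lemma}

\begin{proof}
Take a path from $v$ to $v'$ along a face in some embedding of $P$, and cut it at its vertices in $U$. It suffices to show that each resulting subpath is facial in some embedding of $B$. Let $I$ be the interior of such a subpath. It is connected and disjoint from $U$. Being facial depends only on the rotations at the vertices of $I$, and all edges of $B$ at these vertices belong to $P$.

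By Whitney's theorem~\cite[Sec.~2.6]{MT}, every embedding of $P$ is obtained from the one induced by $B$ through a sequence of reflections of the sphere, or of discs whose boundary meets $P$ in two vertices $a,a'$. We show that each step can be matched by a change of the embedding of $B$ with the same effect on the rotations at $I$.

If $a,a'\notin I$, then these rotations are all kept or all reversed, and we keep or reflect $B$. Suppose that $a\in I$. In a $2$-connected plane graph every bridge of $\{a,a'\}$ contains an edge at $a$. The partition of these edges into bridges is obtained by cutting the rotation at the faces that contain $a'$. In the initial embeddings $P$ and $B$ have the same faces at $a$, so their bridges correspond bijectively. The reflected part of $P$ is a union of bridges that are consecutive at $a$. We reflect the union of the corresponding bridges of $B$.
\end{proof}

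\subsection{Enclosing cycles}

\begin{lemma}\label{le:disc}
For all $r,\varepsilon>0$ there is an $m$ such that the following holds for large $s$. With probability at least $1-\varepsilon$, the ball of radius $r$ around a uniform vertex of $\mathsf B_s$ lies in the interior of a closed disc that is bounded by a cycle and contains at most $m$ vertices.
\end{lemma}

\begin{proof}
Let $H$ be the union of the boundaries of the faces that meet the ball. It is $2$-connected. By Lemma~\ref{le:moments} and~\eqref{eq:hom}, there is an $\ell$ such that with probability at least $1-\varepsilon/2$ it has at most $\ell$ vertices, each of degree at most $\ell$ in $\mathsf B_s$. Then some face of $H$ contains at least $s/(3\ell)$ vertices. Its boundary is a cycle that avoids the ball, and we take the disc on the other side.

If this disc has more than $m$ vertices, then the cycle has bounded length, bounded degrees, and more than $m$ vertices in both closed sides. Each side is a block with a marked cycle of this kind. By~\eqref{eq:w}, the expected number of such cycles is at most
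\[
C s^{7/2}\sum_{m\le a\le s/2+\ell}a^{-5/2}(s-a)^{-5/2}=O(sm^{-3/2}).
\]
Each arises from a bounded number of centres, so it suffices to take $m$ large.
\end{proof}

\section{Configurations and flips}\label{sec:flips}

A \emph{layer} is a partition of $[n]$ into \emph{groups}, together with the following data. At most one group is \emph{central} and carries a block with that vertex set. Some groups of size one are \emph{roots}. Every other group $A$ carries a block on $A\cup\{*\}$ and a \emph{parent} in $[n]$. Identifying each $*$ with the corresponding parent produces a multigraph on $[n]$.

The block carried by the group of $v$ is the \emph{home block} of $v$, and the parent of that group is the parent of $v$. This defines children, ancestors and descendants. A layer is \emph{proper} if no vertex is its own ancestor. A proper layer is the same thing as a planar graph in which at most one component is rooted at a block and all others are rooted at a vertex. We call the latter \emph{root components}.

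A \emph{configuration} $x$ is a pair of layers. Their graphs are denoted by $G_1,G_2$, and $G=G(x)$ is their union as a multigraph. We say $x$ is proper if both layers are. Let $\Gamma$ be the bipartite multigraph whose nodes are the groups of the two layers, and in which each $v\in[n]$ is an edge joining its two groups. A \emph{small tree} is a component of $\Gamma$ that is a tree with at most $\log^2n$ edges. Let $\tau$ be the number of small trees, and let $\iota$ be the number of vertices that are roots in both layers.

To \emph{flip} a small tree means to move each of its groups, with its data, to the other layer. Flips commute and preserve $G$, $\tau$ and $\iota$.

Let $\cC$ be the set of configurations in which each layer has a central group that is larger than $n/100$ and larger than its other groups. Let $\cC'$ be the set of configurations without central groups in which some layer has no group larger than $n/100$. Both sets are invariant under flips.

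For proper $x\in\cC$, let $1/\varpi(x)$ be the product of the numbers of largest blocks of $G_1$ and $G_2$ and of the sizes of all root components. This is the number of elements of $\cC$ with the same pair $(G_1,G_2)$ and proper layers. Set
\[
f(x)=\varpi(x)/Z(G(x))
\]
if $x$ is proper and $G(x)$ is simple, and $f(x)=0$ otherwise.

\begin{lemma}\label{le:orbit}
We have
\[
0\le b_n-\sum_{x\in\cC}f(x)\le\sum_{x\in\cC'}2^{\iota-\tau}.
\]
If $\cE\subset\cC$ is invariant under flips, then $\sum_{x\in\cE}f(x)\le\sum_{x\in\cE}2^{\iota-\tau}$.
\end{lemma}

\begin{proof}
The configurations of a given biplanar graph contribute at most $1$ to $\sum f(x)$. They contribute exactly $1$ unless the graph has a decomposition in which one part has no block with more than $n/100$ vertices. In that case it equals $G(x)$ for some $x\in\cC'$.

It remains to bound the number of simple graphs that arise from a flip-invariant set. A flip has no effect only if the tree is a single vertex $v$ of $G$ that is a root in both layers, or has the same parent in both. The latter produces a double edge. So if $G(x)$ is simple, the orbit of $x$ has $2^{\tau-\iota}$ elements.
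\end{proof}

\section{Counting pairs of partitions}\label{sec:count}

Give a partition the weight $\prod_A nw_{|A|+1}$, and give a pair of partitions the product of the two weights. The graph $\Gamma$ and the number $\tau$ are defined as before. Let $Q_n$ be the sum, over pairs of partitions of $[n]$, of $2^{-\tau}$ times the weight. The \emph{tilted law} assigns probabilities proportional to these summands.

\subsection{A single partition}

Let $(m_s)_{s\ge1}$ be independent Poisson variables with means $nw_{s+1}R^s/s!$, and set $X=\sum_s sm_s$. Then $\EE X=\sigma n$. The partitions of $[N]$ have total weight
\[
a_N=N!\,R^{-N}e^{n\varphi(R)}\,\PP(X=N).
\]
If we select one with probability proportional to its weight, its numbers of groups of each size are distributed like $(m_s)$ given $X=N$.

\begin{proposition}\label{pro:jump}
Uniformly for $n/2\le N\le2n$,
\begin{equation}\label{eq:jump}
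\PP(X=N)\sim (b/R)\,n\,(N-\sigma n)^{-5/2}.
\end{equation}
For $n\le N\le2n$ the following hold conditionally on $X=N$.
\begin{enumerate}
\item[(a)] After deleting the largest group, the numbers of groups have total variation distance $o(1)$ from the unconditioned sequence $(m_s)$.
\item[(b)] With probability $1-O(n^{-20})$ some group is larger than $n/100$.
\end{enumerate}
\end{proposition}

\begin{proof}
The variable $X$ is a sum of a Poisson number, with mean $n\varphi(R)$, of independent copies of a variable $\zeta$ with $\PP(\zeta=s)\sim bs^{-5/2}/(R\varphi(R))$. By~\cite[Cor.~2.1]{DDS}, a sum of $k$ copies equals $N$ with probability asymptotic to $k\,\PP(\zeta=\lfloor N-k\EE\zeta\rfloor)$, uniformly when $N-k\EE\zeta$ is at least a constant times $k$. This gives~\eqref{eq:jump}.

Let $(k_s)$ be a sequence such that $k=\sum sk_s$ is within $n^{0.9}$ of $\sigma n$. The conditional probability of obtaining $(k_s)$ and one further group of size $N-k$ equals $\PP((m_s)=(k_s))\,\EE m_{N-k}/\PP(X=N)$. The last ratio tends to one, which proves (a).

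For (b), put $z=25(\log n)/n$. Then
\[
\sum_{s\le n/100}(e^{zs}-1)\EE m_s\le z\sigma n+z^2n^{1/4}\,O(n^{3/2})=z\sigma n+o(1).
\]
By Markov's inequality, $\PP(\sum_{s\le n/100}sm_s\ge N)=O(n^{-23})$. Now divide by~\eqref{eq:jump}.
\end{proof}

\subsection{Small trees}

A tree with $j$ edges has $j+1$ nodes. Hence the pairs of partitions for which $\Gamma$ is a tree have exponential generating series $nT(nz)$, for a series $T(z)=\sum_{j\ge1}t_jz^j$ that does not depend on $n$. Marking an edge gives
\[
zT'(z)=y(z)^2/z,\qquad\text{where}\qquad y(z)=z\varphi'(y(z)).
\]
Integrating, $T(z)=2\varphi(y(z))-y(z)^2/z$. Iterating the equation for $y(z)$ shows that $y(z)\le R$ for $z\le R^2/\sigma$. So $T$ converges on $[0,24R^2]$. Let $T_n$ be its truncation at degree $\log^2n$. Then $n(T-T_n)\to0$ uniformly on $[0,20R^2]$.

Let $u\in(0,R^2)$ solve $u+y(u)^2/2=R^2$. Then $y(u)$ solves~\eqref{eq:y}. There is no other solution in $(0,R)$. Indeed, any solution is at most $\sigma R$, and on $[0,\sigma R]$ the right-hand side of~\eqref{eq:y} has derivative at most $R^2\varphi''\le\sigma/(1-\sigma)<1$, by convexity of $\varphi'$. Set
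\[
\kappa=R^2/u\in(1,2),\qquad N=\lfloor\kappa n\rfloor,\qquad a=\tfrac12\sum_jj^2t_ju^j.
\]
Then
\begin{equation}\label{eq:kappa}
uT'(u)/2=\kappa-1,\qquad T(u)/2=\varphi(y)-(\kappa-1)=\theta.
\end{equation}

Take two independent partitions of $[N]$, each with probability proportional to its weight. Colour every small tree red independently with probability $1/2$, and let $M$ be the number of edges in red trees. Given $M=N-n$, the pair that remains after deleting the red trees has the tilted law, up to relabelling. With $A_N=a_N^2/N!$, the same observation gives
\begin{equation}\label{eq:red}
A_N\,\PP(M=N-n)=\frac{Q_n}{n!}\,[z^{N-n}]\exp\bigl(nT_n(nz)/2\bigr).
\end{equation}

\begin{lemma}\label{le:llt}
The sequence $\sqrt n\,\PP(M=N-n)$ has a positive finite limit. If an event $\cE$ does not depend on the colours of the trees with one edge, then
\[
\PP(\cE\mid M=N-n)\le C\,\PP(\cE)+e^{-cn}.
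\]
\end{lemma}

\begin{proof}
Fix $\alpha>0$. Averaging $e^{\alpha M/\sqrt n}$ over the colours gives a factor $1+(e^{\alpha j/\sqrt n}-1)/2$ for each small tree with $j$ edges. Expanding the product,
\begin{align*}
\EE e^{\alpha M/\sqrt n}
&=\sum_j\frac{A_{N-j}}{A_N}[z^j]\exp\Bigl(\frac n2\bigl(T_n(nze^{\alpha/\sqrt n})-T_n(nz)\bigr)\Bigr)\\
&=\exp\Bigl(\frac n2\bigl(T_n(ue^{\alpha/\sqrt n})-T_n(u)\bigr)\Bigr)\,\EE\rho_J.
\end{align*}
Here $J$ is compound Poisson, with jumps of size $j\le\log^2n$ at rate $\frac n2t_ju^j(e^{\alpha j/\sqrt n}-1)$, and
\[
\rho_j=\frac{(\kappa n)^j}{(N)_j}\left(\frac{\PP(X=N-j)}{\PP(X=N)}\right)^2
\]
for $j\le N$, with $\rho_j=0$ otherwise.

We have $J/\sqrt n\to\alpha a$ in probability. By~\eqref{eq:jump}, $\rho_j\sim\exp(j^2/(2\kappa n))$ for $j=O(\sqrt n)$, and $\rho_j\le Cn^3e^j$ for all $j$. Since $\EE(2e)^J\le e^{C\sqrt n}$, the values of $j$ beyond a large multiple of $\sqrt n$ contribute $o(1)$ to $\EE\rho_J$. Using~\eqref{eq:kappa}, we obtain
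\[
\EE\exp\left(\alpha\frac{M-(N-n)}{\sqrt n}\right)\to\exp\left(\frac{\alpha^2}{2}\left(a+\frac{a^2}{\kappa}\right)\right).
\]
Convergence to the moment generating function of a probability law on an open interval implies weak convergence, even if the interval does not contain zero~\cite{MRS}. So $M$ satisfies a central limit theorem.

Given the group sizes, the number $I$ of trees with one edge is hypergeometric. Chernoff bounds give $I\ge cn$ with probability $1-e^{-\Theta(n)}$. Given everything except the colours of these trees, $M$ is a shifted $\mathrm{Bin}(I,1/2)$ variable. Hence
\[
|\PP(M=j+1)-\PP(M=j)|\le C/n,\qquad \PP(\cE,M=j)\le Cn^{-1/2}\PP(\cE)+e^{-cn}
\]
for all $j$. The first bound turns the central limit theorem into a local one. The second then gives the remaining claim.
\end{proof}

\begin{proposition}\label{pro:Q}
There is a constant $c_0>0$ with $Q_n\sim c_0n^{-3}\beta^n(n!)^2$. Let $s_1,s_2$ be the sizes of the largest groups of the two partitions. Under the tilted law:
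\begin{enumerate}
\item[(a)] $\PP(s_i\le n/100)=O(n^{-20})$.
\item[(b)] In probability, $s_i/n\to\kappa-\sigma>0.95$, $\varepsilon_{s_i}\to0$, and $\tau/n\to\theta$.
\item[(c)] The other groups satisfy $\sum_A|A|^{5/4}=\Op(n)$.
\item[(d)] The empirical law of the neighbourhoods of edges of $\Gamma$, with the two sides distinguished and stopped at the two largest groups, converges in probability to a deterministic law on locally finite trees.
\end{enumerate}
\end{proposition}

\begin{proof}
The coefficient in~\eqref{eq:red} equals $(n/u)^{N-n}e^{nT_n(u)/2}$ times the probability that a compound Poisson variable equals $N-n$. By~\eqref{eq:kappa} this value is within $O(1)$ of its mean, so the probability is asymptotic to $(2\pi an)^{-1/2}$. By~\eqref{eq:jump} and Stirling's formula, $A_N(u/n)^N\sim c\,n^{-5/2}e^{-\kappa n+2n\varphi(R)}$. Together with Lemma~\ref{le:llt} this gives
\[
Q_n\sim c_0n^{-3}(n!)^2\bigl(\gamma^2\kappa e^{1-\kappa-T(u)/2}\bigr)^n.
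\]
The bracket equals $\beta$ by~\eqref{eq:kappa}.

Consider the two independent partitions of $[N]$. Proposition~\ref{pro:jump} gives (a), (c) and the limit of $s_i/n$. By the stable local limit theorem, $X=\sigma n+\Op(n^{2/3})$ and $\max_k\PP(X=k)=O(n^{-2/3})$. So $\varepsilon_{s_i}\to0$ by~\eqref{eq:eps}.

Given the group sizes, $\Gamma$ arises from a uniform matching of half-edges. A uniform half-edge lies in the largest group with probability tending to $1-\sigma/\kappa$, and in a group of size $s$ with probability tending to $sw_{s+1}R^s/(\kappa s!)$. These limits sum to one. Hence the stopped explorations from two uniform edges converge to independent branching processes, and the empirical law converges by the second moment method. An exploration avoids the largest groups for $j$ steps with probability exponentially small in $j$. So membership in a small tree is asymptotically a local property. The expected number of trees with $j$ edges is asymptotic to $nt_ju^j$, and asymptotically half of the trees of each shape are red.

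All of this survives the conditioning on $M=N-n$. For the colours of trees with one edge we use the Chernoff bound, and for everything else we use Lemma~\ref{le:llt}. Deleting the red trees yields the claims.
\end{proof}

\section{The local structure of a random configuration}\label{sec:local}

\subsection{The two layers}

Let $\PP_0$ be the following law. Draw a pair of partitions from the tilted law. In each, declare a largest group central and give it a uniform block $B_i$. Make each remaining group of size one a root with probability $1/(n+1)$. Give all other groups independent uniform blocks and uniform parents. For any function $g$,
\begin{equation}\label{eq:psi}
\sum_{x\in\cC}2^{-\tau}g(x)=Q_n\,\EE_0[\Psi g],\qquad
\Psi=\mathbf 1_{\cC}\prod_{i=1}^2\frac{w_{s_i}}{nw_{s_i+1}}\Bigl(1+\frac1n\Bigr)^{k_i},
\end{equation}
where $k_i$ counts the groups of size one in layer $i$. By~\eqref{eq:w} and Proposition~\ref{pro:Q}, the variable $n^4\Psi$ is bounded and converges in probability to a positive constant.

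Suppose that the partition of a layer, its roots and some of its parents are given, and that they create no cycle. By the weighted form of Cayley's formula, the layer is proper with probability $m/n$. Here $m$ is the number of vertices from which the given parents lead to the central group or to a root. Thus
\begin{equation}\label{eq:proper}
\PP_0(\text{proper})\to(\kappa-\sigma)^2.
\end{equation}
The limit is unchanged if we prescribe boundedly many parents without creating a cycle, and forbid boundedly many vertices from being further parents. From now on $\PP$ denotes $\PP_0$ conditioned on being proper. By Proposition~\ref{pro:Q} we may assume that each central group has at least $0.95n$ vertices.

It is convenient to place the layers on disjoint sets $V_1,V_2$, and to regard $[n]$ as a perfect matching $\pi$ between them. Given the layers, the probability of $\pi$ is proportional to $2^{-\tau}$. Exchanging two partners changes $\tau$ by at most two. Hence, given the layers and at most $n/5$ pairs of $\pi$,
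\begin{equation}\label{eq:five}
\text{any further pair belongs to $\pi$ with probability at most }5/n.
\end{equation}
In particular, when $\Gamma$ is explored edge by edge, each step leads to a central group with probability at least $3/4$.

Two vertices in the same component of a layer are \emph{near} if, in every block traversed on the way between them, the entry and exit vertices are cofacial. Let $d(v)$ be the number of vertices near $v$. All of them are within distance $d(v)$ of $v$. Let $h(v)$ and $D(v)$ be the numbers of ancestors and descendants of $v$.

\begin{lemma}\label{le:layer}
In each layer the root components have total size $\Op(1)$. Moreover, for each $p$,
\[
\sum_v\bigl(2^{h(v)}-1\bigr)\le0.06n\quad\text{whp},\qquad
\sum_vd(v)^p=\Op(n),\qquad
\sum_vD(v)^{5/4}=\Op(n).
\]
In particular, $\sum_vD(v)=\sum_vh(v)\le0.06n$ whp.
\end{lemma}

\begin{proof}
By~\eqref{eq:proper} we may compute under $\PP_0$, given the partition. Counting subtrees shows that integer moments of numbers of descendants are bounded by those of a branching process in which each vertex receives each non-central group independently with probability $1/n$. This process has mean offspring at most $0.05$. The expected number of roots is at most one, so the first claim follows.

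A uniform parent is non-central with probability at most $0.05$. So the number $n_k$ of vertices with at least $k$ ancestors has mean at most $0.05^kn$. Its variance is $o(n^2)$, since non-central groups have size $o(n)$. The sum $\sum_v(2^{h(v)}-1)$ equals $\sum_k2^{k-1}n_k$, and $\sum_k2^{k-1}0.05^k<0.06$.

The descendants of a vertex that are near it form a subprocess of the branching process. By Lemma~\ref{le:moments}, all moments of its offspring number are bounded. As it is subcritical, the same holds for its total progeny. A vertex near $v$ is reached by going up through some blocks, moving to a cofacial vertex, and descending in such a subprocess. The number of upward steps has a geometric tail. Hence all moments of $d(v)$ are bounded.

Finally, $\sum_vD(v)^{5/4}$ is the sum of $D(v)^{1/4}$ over pairs of a vertex $v$ and a descendant. Given the groups $A_1,\dots,A_k$ on the line between them, $D(v)$ has mean at most $C\sum_j|A_j|$. By Jensen's inequality the expected sum is at most
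\[
Cn\sum_k\ \sum_{A_1,\dots,A_k}\ \prod_j\frac{|A_j|}{n}\ \sum_j|A_j|^{1/4}
\le C\sum_kk\,0.05^{k-1}\sum_A|A|^{5/4}.
\]
This is $\Op(n)$ by Proposition~\ref{pro:Q}.
\end{proof}

\subsection{Defects}

A cycle of $G$ is \emph{mixed} if it has edges from both layers. A double edge is a mixed cycle of length two. For $r\ge2$, the \emph{$r$-defects} are the roots and the mixed cycles of length at most $r$. Let $\Omega_r$ be the set of vertices within distance $r$ of an $r$-defect. In this definition, distances are measured after completing each non-central block to a clique.

Let $\cG_r$ be the subgraph induced by $\Omega_r$. We mark in it the layer of each edge, the edges of central blocks, the roots, and the non-central blocks with their parents. A \emph{site} is a component of $G_1[\Omega_r]$ or $G_2[\Omega_r]$. The \emph{site graph} has the sites as nodes, and each $v\in\Omega_r$ is an edge joining its two sites.

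\begin{lemma}\label{le:defect}
Fix $r\ge2$.
\begin{enumerate}
\item[(a)] We have $|\Omega_r|=\Op(1)$. Suppose that $S\subset V_1\cup V_2$ is determined by the layers, avoids the root components, and has at most $\eta n$ elements. Then $\limsup_n\PP(\Omega_r\text{ meets }S)$ tends to zero with $\eta$, uniformly in $S$.
\item[(b)] Whp, in each component of the site graph, the cycle rank plus the number of sites in root components is at most one.
\item[(c)] The marked graph $\cG_r$ converges in distribution. In the limit, the numbers of components of the various types are independent Poisson variables.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Condition on the layers. By Lemma~\ref{le:layer} and~\eqref{eq:hom}, each has $\Op(n)$ paths of length at most $r$. By the Cauchy--Schwarz inequality, $\Op(\sqrt\eta\,n)$ of them meet a given set of $\eta n$ vertices. A mixed cycle consists of $2j$ such paths joined by $2j$ pairs of $\pi$. By~\eqref{eq:five}, the expected number of mixed cycles of length at most $r$ is $\Op(1)$, and it is $\Op(\sqrt\eta)$ for those that meet the set.

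After completing the blocks, the neighbours of $v$ in its layer are near $v$, or are among its descendants, its parent, and the descendants of its parent. By Lemma~\ref{le:layer} and H\"older's inequality, a set of small density therefore has an $r$-neighbourhood of small density, and the vertices of large degree have small density. Let $S'$ consist of the vertices whose $r$-neighbourhood in their layer meets $S$ or has more than $\ell$ vertices. Its density is small when $\eta$ is small and $\ell$ is large. Now expose $\pi$ around a given defect. Unless we encounter $S'$, this takes a bounded number of steps.

To control this number, we proceed by induction on the distance $k\le r$ from the defects. If the set of vertices within distance $k$ has size $\Op(1)$ and is unlikely to meet a given set of small density, then the set within distance $k+1$ has size $\Op(1)$. Each newly exposed partner lies in $S'$ with probability at most $5|S'|/n$. This completes the induction.

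(b) We may assume that $|\Omega_r|$ is bounded. A violation yields $k$ connected subgraphs of the layers of bounded size, of which $j$ lie in root components, joined by at least $k-j+1$ pairs of $\pi$. There are $\Op(n^{k-j})$ choices. By~\eqref{eq:five}, their expected number is $\Op(1/n)$.

(c) By (a) it suffices to consider finitely many types of components. Call a vertex of a type \emph{inner} if its distance from the defects is less than $r$. An \emph{occurrence} is a copy with the same marks, whose sites are induced subgraphs of the layers, and whose inner vertices have no further edges. By (b) with a larger radius, whp the occurrences are exactly the components of that type. We compute their joint factorial moments, given the group sizes and the isomorphism types of $B_1,B_2$. Overlapping occurrences are negligible by the estimate used for (b). So we have to count the occurrences of a fixed disjoint union $\Theta$ of types.

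Each site of $\Theta$ consists of non-central blocks and at most one connected part of a central block. By Proposition~\ref{pro:Q}(d), the number of choices for each non-central group, divided by $n$, converges to a constant. The same holds for each central part, by Proposition~\ref{pro:Q}(b) and Lemma~\ref{le:moments}. A parent whose own group is unspecified may be chosen in $n-O(1)$ ways. Each prescribed block has constant probability, and each prescribed parent or root has probability $(1+o(1))/n$. The absence of further children contributes an asymptotically constant factor for each inner vertex. By the remark after~\eqref{eq:proper}, conditioning on being proper does not affect these asymptotics.

It remains to find the probability that $\pi$ contains a prescribed matching $\mu$ with $m$ pairs, one for each inner vertex. Insert these pairs into $\pi$ one by one, each time matching the two displaced partners with each other, and call the result $\pi^\mu$. This map is $(n)_m$-to-one onto the matchings that contain $\mu$. Hence
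\[
\PP(\pi\supset\mu\mid\text{layers})=\frac{1}{(n)_m}\,\EE\bigl[2^{\tau(\pi)-\tau(\pi^\mu)}\bigm|\text{layers}\bigr].
\]
The exponent is bounded. An exploration of $\Gamma$ ends or reaches a central group within $\Op(1)$ steps. So, with probability close to one, the exponent is determined by bounded neighbourhoods in $\Gamma$ of the half-edges in $\mu$. The law of $\pi$ is invariant under permuting groups of equal size, and vertices within a group. By Proposition~\ref{pro:Q}(d), the neighbourhoods of distinct non-central groups and of distinct central half-edges are therefore asymptotically independent, with deterministic limit laws. Thus the expectation converges, and its limit factorises over the components of $\Theta$.

Each component has either one root or a site graph of cycle rank one, so the powers of $n$ cancel. The factorial moments therefore converge and factorise, which proves (c).
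\end{proof}

\subsection{Localised sets}

A random set $S\subset[n]$ is \emph{localised} if
\[
\lim_{r\to\infty}\liminf_{n\to\infty}\PP(S\subset\Omega_r)=1.
\]
Such a set has size $\Op(1)$. A set is \emph{closed} if it contains the parents of its elements in both layers. A \emph{parent cycle} is a cyclic sequence of distinct vertices, each of which is a parent of the preceding one in some layer.

\begin{lemma}\label{le:loc}
The vertices on parent cycles form a localised set, and their number is $\Op(1)$ under $\PP_0$ as well. If $S$ is localised, then so are:
\begin{enumerate}
\item[(a)] the set of vertices that are near $S$, or share a non-central block with a vertex of $S$;
\item[(b)] the closure of $S$ under taking parents, and its closure under taking children;
\item[(c)] the union of the groups in those components of $\Gamma-S$ that contain no central group and are not small trees of $\Gamma$.
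\end{enumerate}
\end{lemma}

\begin{proof}
Under $\PP_0$, the expected number of parent cycles through $k$ groups is at most $0.1^k$. By Proposition~\ref{pro:Q}(c), those that use a large group contribute little. A parent cycle of a proper configuration through boundedly many groups of bounded size gives a mixed cycle of bounded length in their blocks. This proves the first claim.

We may assume that $S\subset\Omega_r$ for a fixed $r$. Part (a) follows from Lemmas~\ref{le:layer} and~\ref{le:defect}(a). For (b), the same lemmas show that $\Omega_r$ has $\Op(1)$ ancestors and descendants in each layer. Continue by exposing partners one at a time and adding their ancestors, or their descendants. By~\eqref{eq:five} each step adds on average at most $5\cdot0.06<1$ vertices. So the process stops after $\Op(1)$ steps.

For (c), an exploration of $\Gamma$ outside $\Omega_r$ avoids the central groups for $m$ steps with probability at most $4^{-m}$. This deals with the components incident with $S$. The others are components of $\Gamma$. Whp none of them has more than $\log^2n$ edges. A given edge lies in one that has $m$ edges and contains a cycle with probability $O(m^24^{-m}/n)$. So these components have total size $\Op(1)$, and each gives a mixed cycle of bounded length.
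\end{proof}

The \emph{projection} of a vertex outside the root components is its ancestor in the central block, or the vertex itself if it is central. A \emph{collar} of a site of layer $i$ is a pair of disjoint cycles of $B_i$ that bound nested discs, such that the projection of the site lies in the interior of the inner disc.

\begin{lemma}\label{le:hull}
\begin{enumerate}
\item[(a)] Fix $r$. Whp the sites of $\cG_r$ outside the root components have collars with the following properties. The vertices in the outer discs, together with their descendants and the root components, form a localised set. No vertex of one outer disc is near a vertex of another in the same layer.
\item[(b)] Every localised set is contained in a localised set $Y$ such that whp both $G_1-Y$ and $G_2-Y$ are connected.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The projection of a site is connected and has size $\Op(1)$. Apply Lemma~\ref{le:disc} twice, the second time to a ball that contains the first disc. By Lemma~\ref{le:layer}, few vertices project to a place where this fails or where the discs have many descendants. Lemma~\ref{le:defect}(a) gives the first property. If two discs contained near vertices, then two sites of $\cG_r$ would be joined within their layer by a path of length $\Op(1)$. This contradicts Lemma~\ref{le:defect}(b) for a larger radius.

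(b) It suffices to treat $\Omega_r$. Deleting the interiors of disjoint discs bounded by cycles leaves $B_i$ $2$-connected, since all faces are still bounded by cycles. So by (a), the vertices that a localised set cuts off from the largest component of a layer form a localised set. Add to $\Omega_r$ the vertices outside the largest component of $G_1-\Omega_r$ or of $G_2-\Omega_r$. Let $Y$ be the closure of the result under taking children. It is localised.

Consider the site graph for a much larger radius. By Lemma~\ref{le:defect}(b), each of its components that meets $Y$ consists of a connected set of edges from $\Omega_r$ with trees attached. So every vertex of $Y\setminus\Omega_r$ was added through the one of its two sites that is closer to $\Omega_r$. It follows that a site of layer $i$ that meets $\Omega_r$ meets $Y$ only in $\Omega_r$ and in vertices that $\Omega_r$ cuts off in $G_i$. Any other site that meets $Y$ does so in a single vertex and its descendants. In neither case do the vertices of $Y$ in the site cut off anything further. But a component of $G_i-Y$ other than the largest would lie in one site together with its neighbours. So there is no such component.
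\end{proof}

\section{Rigidity of decompositions}\label{sec:rigid}

In this section we work on the event that $G$ is simple. We view a decomposition $(H_1,H_2)$ of $G$ as a colouring of its edges. The \emph{original} colouring is $(G_1,G_2)$.

\subsection{Cycle spaces}

The statements in this subsection are deterministic. Fix a decomposition. A \emph{piece} is a block of one of the four graphs $G_i\cap H_j$. Regard an edge $vv'$ as the vector $v+v'$ in $\mathbb F_2^{[n]}$, and let $F_{ij}$ be the span of the edges of $G_i\cap H_j$. Set
\[
L_i=F_{i1}\cap F_{i2},\qquad L_j'=F_{1j}\cap F_{2j}.
\]
Let $\lambda=\dim L_1+\dim L_2$ and $\lambda'=\dim L_1'+\dim L_2'$. Let $K=\mathrm k(G_1)+\mathrm k(G_2)$ and $K'=\mathrm k(H_1)+\mathrm k(H_2)$. Summing $\dim F_{ij}$ in two ways gives
\begin{equation}\label{eq:dim}
\lambda-K=\lambda'-K'.
\end{equation}

In a bichromatic cycle of $G_i$, the edges of one colour sum to a non-zero element of $L_i$. So the layers contain at most $\lambda$ bichromatic cycles that are vertex-disjoint within each layer.

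Let $U$ be the set of vertices on bichromatic faces of the embedded blocks of $G_1$ and $G_2$. If $v\notin U$, then in each block all faces at $v$ lie in a single piece.

For $W\subset[n]$, the \emph{clusters} of layer $i$ are the components of $W$ under the relation of being near in that layer. The \emph{cluster graph} has the clusters of both layers as nodes, and each $v\in W$ is an edge joining its two clusters. A vertex is \emph{balanced} if its edges in one home block all have one colour, and its edges in the other home block all have the other colour.

\begin{lemma}\label{le:closed}
Let $W\supset U$ be a closed set that meets every component of $G_1,G_2,H_1,H_2$.
\begin{enumerate}
\item[(a)] The spaces $L_1'$ and $L_2'$ are contained in the cycle space of the cluster graph of $W$.
\item[(b)] If $W$ contains all parent cycles, then every vertex outside $W$ is balanced.
\end{enumerate}
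\end{lemma}

\begin{proof}
Let $J_i$ be the incidence graph between $[n]$ and the pieces in $G_i$. Define $J_j'$ in the same way for $H_j$. Their cycle ranks are $\dim L_i$ and $\dim L_j'$. Write $J_i[W]$ and $J_j'[W]$ for the subgraphs on $W$ and the pieces that meet $W$. Cycle rank minus number of components equals the number of edges minus the number of nodes. So this quantity has the same sum over $J_1[W],J_2[W]$ as over $J_1'[W],J_2'[W]$.

A cycle of $J_i$ uses pieces from only one block of $G_i$, so its vertices lie in $U$. Likewise, two vertices of $W$ in the same block are connected in $J_i[W]$. Since $W$ is closed and meets every component, $J_i[W]$ has $\mathrm k(G_i)$ components. The first sum is therefore $\lambda-K$, which equals $\lambda'-K'$.

On the other hand, $J_j'[W]$ has cycle rank at most $\dim L_j'$ and has at least $\mathrm k(H_j)$ components. So both bounds are equalities. In particular, $J_j'[W]$ contains all cycles of $J_j'$.

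(a) The space $L_j'$ is spanned by the vectors obtained by summing the $G_1$-edges of a facial cycle of a block of $H_j$. Cut such a cycle into maximal paths that lie in one piece each. The cutting points lie on cycles of $J_j'$, and hence in $W$. The two ends of each path are cofacial in its piece. By Lemma~\ref{le:delete}, they lie in the same cluster of the layer of that path. The $G_1$-edges and the $G_2$-edges of the cycle have the same sum. So this sum meets every cluster of either layer in an even number of vertices.

(b) The vertices outside $W$ can be added one at a time so that the set stays closed. By the above, the number of components of $J_j'[W]$ does not change when a vertex $v$ is added. So $v$ shares a piece of each colour with an earlier vertex. No child of $v$ comes earlier, so these two pieces lie in home blocks of $v$. As $v\notin U$, the claim follows.
\end{proof}

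\subsection{Sparseness}

\begin{proposition}\label{pro:sparse}
The union of the supports of all vectors in $L_1'$ and $L_2'$, taken over all decompositions of $G$, is localised.
\end{proposition}

\begin{proof}
Condition on layers for which the bounds of Lemma~\ref{le:layer} hold with fixed constants, for the finitely many exponents used below. In particular, $K$ is bounded. A \emph{step} is a move between near vertices. Let $d_3(v)$ be the number of vertices within three steps of $v$. By~\eqref{eq:hom}, it satisfies the same kind of moment bounds as $d(v)$. Put $\varepsilon=10^{-4}$, and let $\delta>0$ be small in terms of the constants.

\smallskip
\emph{Seeds.}
The mixed facial cycles of the blocks of $H_1$ and $H_2$ yield spanning sets of $L_1'$ and $L_2'$, and have total length at most $12n$. So for each $\ell$, the number $\lambda'$ is at most $12n/\ell$ plus the number of mixed cycles of length at most $\ell$. Hence $\lambda'=\op(n)$, uniformly over all decompositions.

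In each layer choose a maximal family of disjoint bichromatic faces, and choose a vertex on each face. Also choose a vertex from each component of $G_1,G_2,H_1,H_2$. We regard these vertices as elements of $V_1\cup V_2$ and call them \emph{seeds}. Every vertex of $U$ is within two steps of a seed. By~\eqref{eq:dim}, the number $t$ of seeds satisfies whp
\begin{equation}\label{eq:t}
t\le\lambda+K+K'=\lambda'+2K\le\delta n.
\end{equation}

\smallskip
\emph{Exploration.}
Let any set of $t\le\delta n$ seeds be given, and put $\xi=n/t$. We grow a set $\cW\subset V_1\cup V_2$ that is closed under taking ancestors. To \emph{insert} a vertex means to add it and its ancestors. The vertices that are new form a \emph{segment} of its ancestor line, and the last of them is the \emph{top} of the segment.

First, insert each seed and add its \emph{ball}, consisting of the vertices within two steps of it. An ancestor of a vertex in the ball lies in the ball or is an ancestor of the seed, so $\cW$ remains closed under ancestors. Then repeatedly take a vertex of $\cW$ whose partner is unknown, expose the partner, and insert it. Call this round a \emph{hit} if the partner or one of its ancestors is near a vertex that was already in $\cW$. At the end, $\cW$ corresponds to a closed set $W\subset[n]$.

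By H\"older's inequality, the first phase adds at most $Ct\xi^\varepsilon$ vertices. A round with partner $v$ changes the number of vertices with unknown partner by at most $h(v)-1$. By~\eqref{eq:five}, the conditional mean of $2^{h(v)-1}$ is at most $0.65$. Put $m=\lceil t\xi^{2\varepsilon}\rceil\le n/5$. The probability of more than $m$ rounds is at most $2^{Ct\xi^\varepsilon}0.65^m\le\xi^{-2t}$.

While $|\cW|\le2m$, at most $Ct\xi^{3\varepsilon}$ vertices are near $\cW$. By the bound on $\sum D(v)^{5/4}$, these vertices and their descendants number at most $Cn\xi^{-(1-3\varepsilon)/5}$. So the probability of finishing within $m$ rounds with at least $8t$ hits is at most
\[
\binom{m}{8t}\bigl(C\xi^{-(1-3\varepsilon)/5}\bigr)^{8t}\le(C\xi^{-3/2})^t.
\]
There are at most $(2e\xi)^t$ sets of $t$ seeds. Summing over $t$, whp every set of at most $\delta n$ seeds leads to $|W|\le m$ and to fewer than $8t$ hits.

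\smallskip
\emph{The shape of clusters.}
The \emph{centres} are the seeds, the tops of their segments, and the tops of the segments added in hits. There are at most $10t$ of them. A \emph{link} is a near pair consisting of a vertex and its parent in the same segment. A \emph{spoke} is a pair consisting of a centre and a vertex of the same cluster within three steps of it.

Every cluster is connected by links and spokes. Indeed, consider a near pair in $\cW$. If it lies in one segment, it is joined by links. If one of its vertices lies in a ball, both are joined to the seed by spokes. Otherwise the later vertex lies in a segment, and the earlier one is not a descendant of its top. The way between them then passes through the top. So both are near the top, which is a centre.

Choose a spanning tree of links and spokes in each cluster, and add the pairs of $\pi$. The resulting graph $\mathsf H$ on $\cW$ contracts to the cluster graph. For the seeds of a decomposition, Lemma~\ref{le:closed} and~\eqref{eq:t} show that $\mathsf H$ has cycle rank at least $\lambda'/2\ge t/2-K$.

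Suppose that $t\ge100K$. Delete the links and spokes at all vertices with $d_3(v)>\xi^\varepsilon$. By the moment bounds, this removes at most $Cn\xi^{-2}\le0.09t$ edges. The $2$-core of what remains has cycle rank $\nu\ge0.4t$. Since $\sum(\deg-2)\le2\nu$ in the core, it has at most $20t+2\nu\le52\nu$ spokes. So the components with at most $104$ spokes per unit of cycle rank carry at least half of $\nu$. Hence one of the following occurs.
\begin{enumerate}
\item[(i)] There is a connected subgraph with minimum degree at least two, cycle rank $k\ge2$ and at most $104k$ spokes. It has at most $n/5$ pairs of $\pi$. As $k\le m$, we have $k\le\sqrt\delta\,n$, and its vertices satisfy $d_3(v)\le(n/k)^{2\varepsilon}$.
\item[(ii)] There are at least $t/5$ disjoint cycles with at most $104$ spokes each.
\end{enumerate}

\smallskip
\emph{Case (i) is unlikely.}
Removing the pairs of $\pi$ from the subgraph leaves a forest. Call one of its trees \emph{plain} if it has no spoke and meets exactly two pairs of $\pi$. A plain tree is a path from a vertex to one of its ancestors. So there are at most $2\sum_vh(v)\le0.12n$ choices for its ordered pair of ends.

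In the other trees, suppress the vertices that have degree two in the subgraph and lie between two links. There are at most $208k$ ends of spokes and at most $2k$ vertices of degree at least three. So we are left with $q\le210k$ trees that have at most $500k$ edges in total. Each edge joins two vertices within three steps of each other.

These $q$ trees are joined by $q+k-1$ strands, each an alternating sequence of pairs of $\pi$ and plain trees. By~\eqref{eq:five}, a strand with given ends contributes a factor of at most
\[
\sum_{j\ge0}(5/n)^{j+1}(0.12n)^j\le13/n
\]
to the first moment. The expected number of these reduced structures is therefore at most
\[
\sum_{q\le210k}\frac{(2n)^q}{q!}\,C^k\Bigl(\frac nk\Bigr)^{1000\varepsilon k}\Bigl(\frac{13(2q+2k)}{n}\Bigr)^{q+k-1}
\le C^k\Bigl(\frac kn\Bigr)^{0.9k-1}.
\]
Here $C^k$ accounts for the shapes of the trees, and $(2q+2k)^{q+k-1}$ for the pairing of the ends of strands. The bound is at most $(C(k/n)^{0.4})^k$, and its sum over $2\le k\le\sqrt\delta\,n$ tends to zero.

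\smallskip
\emph{Cycles with few spokes.}
A cycle of $\mathsf H$ with at most $\ell$ spokes determines a cyclic sequence of $2j$ distinct elements of $[n]$. Consecutive elements are related alternately in the two layers. Each consecutive pair consists of a vertex and one of its ancestors, apart from at most $\ell$ pairs that are within $4\ell+1$ steps of each other. Call any such sequence an \emph{$\ell$-circuit}. By~\eqref{eq:five}, the expected number of $\ell$-circuits of length $2j$ is at most $C_\ell(2j)^\ell0.6^{2j}$, which is summable.

By Lemma~\ref{le:layer}, the number of admissible pairs whose distance in their layer exceeds $r$ is at most $C_\ell r^{-1/4}n$. A circuit of bounded length without such pairs gives a closed walk of bounded length whose $G_1$-edges have non-zero sum. Such a walk contains a mixed cycle. Hence, for fixed $\ell$, there are $\Op(1)$ $\ell$-circuits and their vertices form a localised set.

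By (ii), it follows that $t=\Op(1)$ uniformly over all decompositions. By Lemma~\ref{le:closed}(a), the supports in question lie on cycles of $\mathsf H$. Each of these has at most $20t$ spokes, and the proposition follows.
\end{proof}

\subsection{The number of decompositions}

Let $Z_r$ be the number of decompositions that agree with the original colouring outside $\cG_r$. Let $\tau_r$ be the number of small trees whose groups and parents all lie in $\Omega_r$.

\begin{theorem}\label{te:rigid}
We have
\[
\lim_{r\to\infty}\limsup_{n\to\infty}\PP\bigl(G\text{ is simple and }Z(G)\ne2^{1+\tau-\tau_r}Z_r\bigr)=0.
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{le:hull}(b) to the set in Proposition~\ref{pro:sparse}, and let $Y$ be the result. Take any decomposition and apply~\eqref{eq:dim} to its restriction to $G-Y$. There $\lambda'=0$ and $K=2$, which forces $\lambda=0$ and $K'=2$. So every cycle of $G_i-Y$ is monochromatic, and both graphs $H_j-Y$ are connected.

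Let $W$ be the smallest closed set that contains the vertices near $Y$ and the parent cycles. It is localised and contains $U$. If $z\notin W$ is central in both layers, then $W\cup\{z\}$ satisfies the assumptions of Lemma~\ref{le:closed}. Using two different choices of $z$, we see that all vertices outside $W$ are balanced.

By Lemma~\ref{le:hull}(a), we may enclose $Y\cap V(B_i)$ in disjoint discs. Let $S\supset W$ be a localised set that contains these discs and all non-central blocks that meet $Y$. All other non-central blocks are monochromatic. The part of $B_i$ outside the open discs is $2$-connected and avoids $Y$, so it is monochromatic too. These two parts share a balanced vertex and hence have different colours. Exchanging $H_1$ and $H_2$ if necessary, we may assume that they have their original colours. Call such a decomposition \emph{normal}. There are $Z(G)/2$ of them.

For $v\notin S$, either both home blocks of $v$ have changed colour at $v$ or neither has. So the change of colour is constant on each component of $\Gamma-S$ and vanishes on those with a central group. By Lemma~\ref{le:loc}, there is a localised closed set $W^*\supset S$, not depending on the decomposition, with the following property. Every normal decomposition arises from the original colouring by flipping small trees and recolouring edges inside $W^*$.

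Call a small tree \emph{free} if its groups avoid $W^*$. We claim that flipping a free tree in a normal decomposition gives another one. Before and after the flip, all vertices outside $W^*$ are balanced. Suppose that a monochromatic cycle passes from one block of the layers to another at a vertex $v\notin W^*$. These cannot be the two home blocks of $v$, so $v$ is the parent of one of them. The cycle leaves that block at a child of $v$, which also lies outside the closed set $W^*$. Repeating the argument produces a parent cycle outside $W^*$, which is impossible.

Thus monochromatic cycles change blocks only in $W^*$. A block of a free tree has at most one vertex there. So it is a block of its colour class both before and after the flip, and its colour does not affect planarity. This proves the claim.

By Lemma~\ref{le:loc}, for large $r$ it is likely that $\Omega_r$ contains $W^*$ and the blocks of all small trees that are not free. Then the $\tau-\tau_r$ remaining small trees are free, and each has an edge outside $\cG_r$. Their flips act freely on the normal decompositions. Every orbit has exactly one element that agrees with the original colouring outside $\cG_r$. Hence $Z(G)/2=2^{\tau-\tau_r}Z_r$.
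\end{proof}

The number $Z_r$ still refers to planarity of graphs with $n$ vertices. We show that this can be tested locally.

\begin{lemma}\label{le:test}
For fixed $r$ there are functions $F_{r'}$, not depending on $n$, with
\[
\lim_{r'\to\infty}\limsup_{n\to\infty}\PP\bigl(G\text{ is simple and }Z_r\ne F_{r'}(\cG_{r'+1})\bigr)=0.
\]
\end{lemma}

\begin{proof}
Choose collars for $\cG_r$ as in Lemma~\ref{le:hull}(a). We may assume that their discs and descendants and the root components lie in $\Omega_{r'-1}$, and that distinct sites of $\cG_r$ lie in distinct sites of $\cG_{r'}$. Let $(H_1,H_2)$ be a colouring that agrees with the original one outside $\cG_r$. We claim that $H_i$ is planar if and only if
\begin{enumerate}
\item[(1)] $H_i\cap\cG_{r'}$ is planar, and
\item[(2)] the outer cycles of the collars in $B_i$ lie in distinct components of $H_i\cap\cG_{r'}$.
\end{enumerate}
Both conditions can be read off $\cG_{r'+1}$. For (2), consider the site of $\cG_{r'}$ that contains a collar. It has vertices with a $G_i$-edge leaving $\Omega_{r'}$, and each of them is joined to the outer cycle by a path in the site that avoids $\Omega_r$. So we may use these vertices in place of the cycle.

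Let $P$ be obtained from $B_i$ by deleting the interiors of the inner discs. It is a $2$-connected subgraph of $H_i$. The graph $H_i$ consists of $P$, of unchanged blocks that descend from vertices of $P$, and of a remainder inside $\cG_{r'}$. The remainder meets the rest only in the inner cycles. Condition (2) says that no path in the remainder joins two different inner cycles.

Suppose that $H_i$ is planar. Then (1) holds. If (2) failed, two vertices on different inner cycles would be cofacial in $P$. Apply Lemma~\ref{le:delete}, with the vertices of the inner cycles as the exceptional set. It yields two near vertices on different inner cycles, contrary to the choice of the collars.

Conversely, assume (1) and (2). Recall that a graph with a cycle $C$ is planar if and only if each bridge of $C$ together with $C$ is planar and the overlap graph of the bridges is bipartite~\cite{MT}. Starting from $P$, add the part of the remainder attached to one inner cycle at a time. This enlarges a single bridge of the corresponding outer cycle without changing its attachments. By (1), that bridge together with the cycle is planar. So planarity is preserved. The components of the remainder that are attached to no inner cycle are planar by (1), and the descending blocks do not affect planarity.
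\end{proof}

\section{Biplanar graphs}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{te:main}]
Given the partitions, $\iota$ is dominated by a $\mathrm{Bin}(n,n^{-2})$ variable, so $4^\iota$ has bounded conditional mean. The analogue of~\eqref{eq:psi} without central groups and Proposition~\ref{pro:Q}(a) give
\[
\sum_{x\in\cC'}2^{\iota-\tau}=O(n^{-20}Q_n).
\]
By Lemma~\ref{le:orbit} and~\eqref{eq:psi},
\begin{equation}\label{eq:final}
b_n=n^{-4}Q_n\bigl(\EE_0[\Phi_n]+o(1)\bigr),\qquad \Phi_n:=n^4\Psi\,2^\tau f.
\end{equation}
In view of Proposition~\ref{pro:Q}, it remains to show that $\EE_0[\Phi_n]$ has a positive finite limit.

We first prove uniform integrability. Let $\Xi$ be $\iota$ plus the number of vertices on parent cycles. It is invariant under flips, and it is $\Op(1)$ by Lemma~\ref{le:loc}. Flipping small trees that meet no parent cycle keeps a configuration proper. So $Z(G)\ge2^{\tau-\Xi}$ whenever $f\ne0$, and hence $\Phi_n\le C2^\Xi$. Moreover, Lemma~\ref{le:orbit} and~\eqref{eq:psi} give
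\[
\EE_0[\Phi_n;\,\Xi>\ell]\le\EE_0[n^4\Psi2^\iota;\,\Xi>\ell]\le C\,\PP_0(\Xi>\ell)^{1/2}.
\]
Thus $(\Phi_n)$ is uniformly integrable.

Next, $\Phi_n$ vanishes unless the configuration is proper. The probability of being proper converges by~\eqref{eq:proper}, and $n^4\Psi$ converges to a positive constant. Whp the central block of each layer is its only largest block, so that $\varpi$ depends only on the root components. By Theorem~\ref{te:rigid}, for large $r$ we have
\[
2^\tau f=\mathbf 1_{\{G\text{ simple}\}}\,\varpi\,2^{\tau_r-1}/Z_r
\]
with $\PP$-probability close to one. By Lemma~\ref{le:test}, the right-hand side agrees with probability close to one with a fixed function of $\cG_{r'+1}$, for large $r'$. That function converges in distribution by Lemma~\ref{le:defect}(c). As both errors can be made arbitrarily small, $\Phi_n$ converges in distribution.

Finally, the limit is not almost surely zero. The limit of $\cG_2$ is an almost surely finite Poisson collection, so it is empty with positive probability. Hence $G$ is simple with probability bounded away from zero. On this event the display shows that $1/(2^\tau f)=\Op(1)$. This proves the theorem.
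\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:dec}]
Select $x\in\cC$ with probability proportional to $f(x)$. By Lemma~\ref{le:orbit} and~\eqref{eq:final}, the law of $G(x)$ has total variation distance $o(1)$ from the uniform law on biplanar graphs. The law of $x$ has the uniformly integrable density $\Phi_n/\EE_0[\Phi_n]$ with respect to $\PP_0$. So Theorem~\ref{te:rigid} and Proposition~\ref{pro:Q}(b) give $\log_2Z(G)=\tau+\Op(1)=(\theta+\op(1))n$.
\end{proof}

\section{Numerical approximations}\label{sec:num}

Gim\'enez and Noy~\cite{GN} give $R\approx0.0381910976$ and $\gamma\approx27.2268777685$. The first block counts are $w_2=w_3=1$ and $w_4=10$. Since $\varphi$ has nonnegative coefficients, we have for $0\le z\le R$
\[
0\le\varphi'(z)-(1+z+5z^2)\le(z/R)^3\,(\sigma/R-1-R-5R^2)\le0.01\,(z/R)^3.
\]
As $y\le\sigma R$, the error at $z=y$ is less than $10^{-6}$. Solving~\eqref{eq:y} with this truncation yields
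\[
y\approx0.00145964,\qquad\varphi(y)\approx0.00146071,\qquad\frac{y^2}{2R^2}\approx0.00073036.
\]
Therefore $\beta/\gamma^2\approx0.999270$, and
\[
\beta\approx740.762,\qquad\theta\approx0.000730.
\]

\end{document}
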